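\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Bs}{\mathsf B}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\ENT}{\mathrm{ENT}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of compactness for the generalized Aviles-Giga functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lamy, Lorent and Peng proved that, for the Aviles-Giga functional associated with a strictly convex $C^1$ norm on $\R^2$, sequences of bounded energy are precompact. We give an elementary proof, in which two explicit entropies and an integration by parts bound the increments of the sequence directly. Young measures, Murat's lemma and singular entropies are not needed. The same tools characterize finite total entropy production by a regularity estimate, with no analyticity assumption on the norm.
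\end{abstract}

\section{Introduction}

Given a bounded open set $\Omega\subset\R^2$ and a strictly convex norm $\|\cdot\|$ on $\R^2$, of class $C^1$ away from the origin, the generalized Aviles-Giga functional is
\begin{align*}
I_\e(m)=\int_\Omega\Big(\e|\nabla m|^2+\frac1\e\big(1-\|m\|^2\big)^2\Big)\,dx,\qquad m\colon\Omega\to\R^2,\quad \dv m=0.
\end{align*}
The gradient bound degenerates as $\e\to0$, and yet sequences of bounded energy are strongly precompact. For the euclidean norm this was shown by Ambrosio, De Lellis and Mantegazza \cite{ADM} and by DeSimone, Kohn, M\"uller and Otto \cite{DKMO}, and by kinetic averaging in \cite{JP}. The general case is Theorem~1 of Lamy, Lorent and Peng \cite{LLP}. Our purpose is to give a simpler proof of that theorem.

The argument in \cite{LLP}, the only one we know for general norms, follows \cite{DKMO}. Entropy productions are shown to be compact in $H^{-1}$ by Murat's lemma. The div-curl lemma turns this into a commutation relation for a Young measure. That relation is extended to a family of discontinuous entropies by an approximation procedure, and is finally shown to force a Dirac mass. For the euclidean norm, \cite[Remark~14]{LLP} shortens the last two steps by using the two entropies of Jin and Kohn \cite{JK}, whose increments have a nonzero determinant \cite{LP}.

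We replace this scheme by an estimate on $m(\cdot+h)-m$ that is uniform in $\e$. It rests on three short lemmas:
\begin{itemize}
\item entropies can be extended so that their productions are bounded pointwise by the energy density (Lemma~\ref{l:ext});
\item for every norm as above there are two entropies whose increments have a positive determinant (Lemma~\ref{l:pair});
\item the integral of such a determinant is $O(|h|)$ when the two divergences are bounded in $L^1$ (Lemma~\ref{l:inter}).
\end{itemize}
Beyond calculus, the only result needed is the Kolmogorov-Riesz criterion.

Several of the underlying ideas are known. Lemma~\ref{l:ext} builds into the extension a correction term of the kind used in \cite{DKMO}. Lemma~\ref{l:inter} is a form of Varadhan's interaction identity, which was applied to conservation laws in \cite{GP,GJO} and, through a kinetic formulation, to unit vector fields in \cite{GL,BGLS}. Controlling increments by a positive determinant goes back to \v Sver\'ak \cite{Sv}, and is done for limit states with the Jin-Kohn entropies in \cite[\S~4]{GL}. Our two entropies are, up to smoothing, those of Jin and Kohn composed with the Gauss map of the unit circle of $\|\cdot\|$; that map is used in \cite[\S~4]{LLP} to study zero-energy states. What is new is this pair for general norms, and the observation that with Lemma~\ref{l:ext} the interaction identity applies to the sequence itself, before any limit is taken.

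The precise statements follow. Sections~\ref{s:ent} and \ref{s:comp} contain the whole proof of compactness. Section~\ref{s:reg}, on which that proof does not depend, applies the same lemmas to regularity estimates.

\subsection{Notations and assumptions}

We write $\Bs=\{\|z\|<1\}$. Rescaling $m$ and the norm changes $I_\e$ by a bounded factor, so we may assume that $\partial\Bs$ has length $2\pi$. Let $\gamma\in C^1(\R/2\pi\Z;\R^2)$ parametrize it counterclockwise by arc-length, and write $\gamma'=(\cos\alpha,\sin\alpha)$ with $\alpha\colon\R\to\R$ continuous. Since $\Bs$ is strictly convex and symmetric,
\begin{align*}
\alpha\text{ is strictly increasing},\qquad \alpha(\theta+\pi)=\alpha(\theta)+\pi.
\end{align*}
Any two distinct points of $\partial\Bs$ can be labelled $\gamma(a),\gamma(b)$ with $0<b-a\le\pi$.

We set $z\wedge w=z_1w_2-z_2w_1$, $f^h=f(\cdot+h)$ and $D^hf=f^h-f$. Functions on $\Omega$ are extended by zero where necessary. The symbol $\lesssim$ hides a constant depending only on $\Bs$.

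As in \cite{LLP}, $\ENT$ is the set of \emph{entropies}, that is, maps $\Phi\in C^1(\partial\Bs;\R^2)$ such that
\begin{align*}
\frac{d}{d\theta}\Phi(\gamma(\theta))=\lambda_\Phi(\theta)\gamma'(\theta)\qquad\text{with }\lambda_\Phi\in C^1(\R/2\pi\Z).
\end{align*}

\subsection{Compactness}

\begin{thm}\label{t:comp}
Let $\{\e_n\}\subset(0,\infty)$ be bounded, and let $m_n\in W^{1,2}(\Omega;\R^2)$ satisfy $\dv m_n=0$ and $\sup_nI_{\e_n}(m_n)<\infty$. Then $\{m_n\}$ is precompact in $L^p(\Omega)$ for all $1\le p<4$, and in particular in $L^2(\Omega)$.
\end{thm}

This contains \cite[Theorem~1]{LLP}, where it is understood that $\e_n\to0$. Some bound on $\e_n$ is necessary: if $\e_n\to\infty$, constant maps of norm $\e_n^{1/4}$ have bounded energy.

\subsection{Optimal regularity estimates}

When $\e_n\to0$, the limits provided by Theorem~\ref{t:comp} solve the generalized Eikonal equation
\begin{align}\label{eq:eik}
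\|m\|=1\text{ a.e.},\qquad \dv m=0\text{ in }\mathcal D'(\Omega).
\end{align}
Their increments are measured in \cite{LLP} by the cost
\begin{align}\label{eq:Pi}
\Pi(\gamma(a),\gamma(b))=\int_a^b\!\int_a^b|\alpha(t)-\alpha(s)|\,ds\,dt,\qquad |b-a|\le\pi.
\end{align}

\begin{thm}\label{t:reg}
For a solution $m$ of \eqref{eq:eik} the following are equivalent.
\begin{itemize}
\item[(i)] There is a locally finite measure $\nu$ on $\Omega$ such that $|\dv\Phi(m)|\le\|\lambda_\Phi'\|_\infty\,\nu$ for all $\Phi\in\ENT$.
\item[(ii)] For every $\Omega'\subset\subset\Omega$,
\begin{align*}
\sup_{0<|h|<\dist(\Omega',\partial\Omega)}\frac1{|h|}\int_{\Omega'}\Pi(m^h,m)\,dx<\infty.
\end{align*}
\end{itemize}
Both hold if $m$ is the limit of a sequence as in Theorem~\ref{t:comp} with $\e_n\to0$.
\end{thm}

In \cite[Theorem~8]{LLP}, finite entropy production is deduced from (ii) for analytic norms, and the authors ask whether analyticity is needed. Theorem~\ref{t:reg} shows that it is not. The other implication corresponds to \cite[Theorem~6]{LLP}. That result starts from the formally weaker hypothesis that each $\dv\Phi(m)$ is separately a measure, a variant we do not treat.

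\section{Entropy productions}\label{s:ent}

This section provides the two facts about entropies that we need. The first concerns their extension to the plane.

\begin{lem}\label{l:ext}
Every $\Phi\in\ENT$ has an extension $\widehat\Phi\in C^1_c(\R^2;\R^2)$ such that, for all $m\in W^{1,2}(\Omega;\R^2)$ with $\dv m=0$,
\begin{align*}
|\dv\widehat\Phi(m)|\lesssim\big(\|\Phi\|_\infty+\|\lambda_\Phi\|_{C^1}\big)\,\big|1-\|m\|^2\big|\,|\nabla m|\qquad\text{a.e.\ in }\Omega.
\end{align*}
\end{lem}

\begin{proof}
Since $\gamma\wedge\gamma'>0$, the formula $z=r\gamma(\theta)$ defines $C^1$ coordinates on $\R^2\setminus\{0\}$, with $r=\|z\|$. Fix $\eta\in C^1_c((0,\infty))$ equal to $1$ on $[\frac12,2]$, write $\lambda=\lambda_\Phi$, and set
\begin{align*}
\widehat\Phi(z)=\eta(r)\big(\Phi(\gamma(\theta))+(r-1)\lambda(\theta)\gamma(\theta)\big).
\end{align*}
For $\frac12<r<2$ we have $\partial_r\widehat\Phi=\lambda\,\partial_rz$ and $\partial_\theta\widehat\Phi=\lambda\,\partial_\theta z+(r-1)\lambda'\gamma$, that is,
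\begin{align*}
D\widehat\Phi=\lambda\,\mathrm{Id}+(r-1)\lambda'\,\gamma\otimes\nabla\theta.
\end{align*}
In the chain rule $\dv\widehat\Phi(m)=\operatorname{tr}(D\widehat\Phi(m)\nabla m)$, the first term contributes $\lambda\,\dv m=0$, and the second obeys the claimed bound. For all other values of $r$ we have $|1-r^2|\ge\frac34$, and it suffices to use $|D\widehat\Phi|\lesssim\|\Phi\|_\infty+\|\lambda\|_{C^1}$.
\end{proof}

Because $\gamma'(\theta+\pi)=-\gamma'(\theta)$, each $\pi$-periodic $\lambda\in C^1(\R)$ defines an entropy
\begin{align*}
\Phi_\lambda(\gamma(\theta))=\int_0^\theta\lambda(t)\gamma'(t)\,dt.
\end{align*}
For two maps $\Phi,\Psi$ with values in $\R^2$, we denote the determinant of their increments by
\begin{align*}
[\Phi,\Psi](z,w)=(\Phi(z)-\Phi(w))\wedge(\Psi(z)-\Psi(w)).
\end{align*}
It is symmetric in $z,w$. Since $\gamma'(s)\wedge\gamma'(t)=\sin(\alpha(t)-\alpha(s))$, we have for $a<b$
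\begin{align}\label{eq:det}
[\Phi_\lambda,\Phi_\mu](\gamma(a),\gamma(b))=\iint\limits_{a<s<t<b}\big(\lambda(s)\mu(t)-\lambda(t)\mu(s)\big)\sin(\alpha(t)-\alpha(s))\,ds\,dt.
\end{align}

\begin{lem}\label{l:pair}
There exist $\Phi,\Psi\in\ENT$ such that $[\Phi,\Psi](z,w)>0$ for all distinct $z,w\in\partial\Bs$.
\end{lem}

\begin{proof}
Mollifying $\alpha$, we obtain a smooth function $\beta$ with
\begin{align*}
\beta'>0,\qquad\beta(\theta+\pi)=\beta(\theta)+\pi,\qquad|\beta-\alpha|\le\tfrac1{25}.
\end{align*}
Take $\Phi=\Phi_\lambda$ and $\Psi=\Phi_\mu$, where $\lambda=\beta'\cos2\beta$ and $\mu=\beta'\sin2\beta$. For $0<b-a\le\pi$, the integral in \eqref{eq:det} is
\begin{align*}
\iint\limits_{a<s<t<b}\sin\big(2\beta(t)-2\beta(s)\big)\,\sin\big(\alpha(t)-\alpha(s)\big)\,\beta'(s)\beta'(t)\,ds\,dt.
\end{align*}
Let $L=\beta(b)-\beta(a)\in(0,\pi]$. If $L\le\pi/2$, the integrand is positive. If $L>\pi/2$, we replace $\alpha$ by $\beta$. This changes the integral by at most $\frac2{25}\cdot\frac{L^2}2<\frac25$, and turns it into
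\begin{align*}
\int_0^L(L-u)\sin(2u)\sin u\,du=\frac23\int_0^L\sin^3u\,du\ge\frac23\int_0^{\pi/2}\sin^3u\,du=\frac49.
\end{align*}
As $\frac49>\frac25$, the original integral is positive in this case too.
\end{proof}

\section{Compactness}\label{s:comp}

We first establish the interaction identity, and then deduce Theorem~\ref{t:comp}.

\begin{lem}\label{l:inter}
Let $E,F\in W^{1,2}\cap L^\infty(\R^2;\R^2)$ have compact support. For all $h\in\R^2$,
\begin{align}\label{eq:inter}
\int D^hE\wedge D^hF\,dx=\int_0^1\!\!\int\Big(&h\wedge(F^{th}-F^{-th})\,\dv E\nonumber\\
&-h\wedge(E^{th}-E^{-th})\,\dv F\Big)\,dx\,dt.
\end{align}
In particular,
\begin{align}\label{eq:interbound}
\int D^hE\wedge D^hF\,dx\le2|h|\big(\|F\|_\infty\|\dv E\|_{L^1}+\|E\|_\infty\|\dv F\|_{L^1}\big).
\end{align}
\end{lem}

\begin{proof}
Expanding both sides for $h=e_1$ and $h=e_2$ shows that
\begin{align*}
\big((h\cdot\nabla)E\big)\wedge F=(h\wedge F)\,\dv E+(h\wedge E)\,\dv F-\dv\big((h\wedge E)F\big).
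\end{align*}
Let $g(t)=\int E^{th}\wedge F\,dx$. Integrating the above identity, with $E^{th}$ in place of $E$, gives
\begin{align*}
g'(t)=\int\Big((h\wedge F^{-th})\,\dv E+(h\wedge E^{th})\,\dv F\Big)\,dx.
\end{align*}
The left-hand side of \eqref{eq:inter} equals $2g(0)-g(1)-g(-1)=\int_0^1(g'(-t)-g'(t))\,dt$, which is the right-hand side.
\end{proof}

We will localize with a cut-off function $\zeta\in C_c^\infty(\Omega;[0,1])$. For bounded vector fields $P,Q$, the rule $D^h(\zeta P)=\zeta D^hP+P^hD^h\zeta$ implies
\begin{align}\label{eq:loc}
\int\zeta^2D^hP\wedge D^hQ\,dx\le\int D^h(\zeta P)\wedge D^h(\zeta Q)\,dx+5|h|\,\|\nabla\zeta\|_{L^1}\|P\|_\infty\|Q\|_\infty.
\end{align}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
Let $\Phi,\Psi$ be as in Lemma~\ref{l:pair}, and let $\Delta=[\widehat\Phi,\widehat\Psi]$, a Lipschitz function on $\R^2\times\R^2$. Fix $\zeta$ as above and $\delta>0$, and let $|h|<\min(1,\dist(\supp\zeta,\partial\Omega))$. We write $m=m_n$ and $\e=\e_n$. The constants $C$, $K_\delta$, $C_\delta$ below do not depend on $n$ or $h$. By the Cauchy-Schwarz inequality, the energy bound gives
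\begin{align}\label{eq:energy}
\int_\Omega\big|1-\|m\|^2\big|\,|\nabla m|\le C,\qquad\int_\Omega\big|1-\|m\|^2\big|\le C\sqrt\e,\qquad\int_\Omega|\nabla m|\le\frac C{\sqrt\e}.
\end{align}

By Lemma~\ref{l:ext} and the first of these bounds, the fields $E=\zeta\widehat\Phi(m)$ and $F=\zeta\widehat\Psi(m)$ are bounded in $L^\infty$ and their divergences are bounded in $L^1$, uniformly in $n$. Hence \eqref{eq:interbound} and \eqref{eq:loc} yield
\begin{align}\label{eq:key}
\int\zeta^2\Delta(m^h,m)\,dx\le C|h|.
\end{align}

On $\partial\Bs\times\partial\Bs$ the function $\Delta$ is nonnegative, and it is bounded away from zero on the compact subset where $|z-w|\ge\delta$. So $|z-w|\le\delta+K_\delta\Delta(z,w)$ on $\partial\Bs\times\partial\Bs$, for some $K_\delta>0$. Since $\Delta$ is Lipschitz and $\dist(z,\partial\Bs)\lesssim|1-\|z\|^2|$, it follows that for all $z,w\in\R^2$
\begin{align*}
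|z-w|\le\delta+K_\delta\Delta(z,w)+C_\delta\Big(\big|1-\|z\|^2\big|+\big|1-\|w\|^2\big|\Big).
\end{align*}
Take $z=m^h$, $w=m$ and integrate against $\zeta^2$. By \eqref{eq:key} and the second bound in \eqref{eq:energy},
\begin{align*}
\int\zeta^2|D^hm|\,dx\le\delta|\Omega|+C_\delta\big(|h|+\sqrt\e\big).
\end{align*}
We use this when $\e\le|h|$. When $\e>|h|$, the third bound in \eqref{eq:energy} shows that the same integral is at most $C|h|/\sqrt\e\le C|h|^{1/2}$. Altogether,
\begin{align*}
\sup_n\int\zeta^2|D^hm_n|\,dx\le\delta|\Omega|+C_\delta|h|^{1/2}.
\end{align*}

As $\delta$ and $\zeta$ are arbitrary, $D^hm_n\to0$ in $L^1_{loc}(\Omega)$ as $h\to0$, uniformly in $n$. Moreover $\{m_n\}$ is bounded in $L^4(\Omega)$, because $\int_\Omega(1-\|m_n\|^2)^2\le C\e_n\le C$. By the Kolmogorov-Riesz criterion, $\{m_n\}$ is precompact in $L^1_{loc}(\Omega)$. Since $|\Omega|<\infty$, the $L^4$ bound and H\"older's inequality upgrade this to precompactness in $L^p(\Omega)$ for $p<4$.
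\end{proof}

\section{Regularity estimates}\label{s:reg}

We now prove Theorem~\ref{t:reg}. Let $m$ solve \eqref{eq:eik}, and let $\rho_\sigma\ge0$ be a standard mollifier supported in the euclidean disk $B_\sigma$.

We begin with a criterion for (i). Adding a map $z\mapsto cz+z'$, with $c\in\R$ and $z'\in\R^2$, to an entropy $\Phi$ changes neither $\dv\Phi(m)$ nor $\lambda_\Phi'$. So we may assume $\lambda_\Phi(0)=0$ and $\Phi(\gamma(0))=0$, and then the constant in Lemma~\ref{l:ext} is $\lesssim\|\lambda_\Phi'\|_\infty$. Therefore (i) holds whenever $m$ is the $L^1_{loc}$ limit of divergence-free $W^{1,2}$ maps $m_n$, defined on open sets exhausting $\Omega$, such that
\begin{align}\label{eq:crit}
\big|1-\|m_n\|^2\big|\,|\nabla m_n|\quad\text{is bounded in }L^1_{loc}(\Omega).
\end{align}
Indeed, one takes for $\nu$ a multiple of a weak$^*$ limit point of these functions. By \eqref{eq:energy}, this applies to limits of sequences of bounded energy. It remains to prove the equivalence.

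\subsection{Finite entropy production implies regularity}

As in \cite{GP,GL,LLP}, we use a kernel that behaves like $\sign(t-s)$ near the diagonal. Lemma~\ref{l:pair} will take care of large increments.

\begin{proof}[Proof that (i) implies (ii)]
Let $\varphi_N(u)=\sum_{k=1}^Nb_k\sin(2ku)$ be the Fej\'er means of $\varphi_\infty(u)=\sign(\sin2u)$, where $b_k$ depends on $N$. Then
\begin{align*}
|b_k|\le\frac2k,\qquad|\varphi_N|\le1,\qquad\int_0^{2\pi}|\varphi_N'|\le8,\qquad\varphi_N\to\varphi_\infty\text{ a.e.}
\end{align*}
Let $\Phi_k,\Psi_k$ be the entropies $\Phi_\lambda$ for $\lambda=\cos(2k\theta)$ and $\lambda=\sin(2k\theta)$. Since $\gamma'$ has bounded variation, $|\Phi_k|+|\Psi_k|\lesssim1/k$. By \eqref{eq:det}, the function $\Delta_N=\sum_kb_k[\Phi_k,\Psi_k]$ satisfies
\begin{align*}
\Delta_N(\gamma(a),\gamma(b))=\iint\limits_{a<s<t<b}\varphi_N(t-s)\sin(\alpha(t)-\alpha(s))\,ds\,dt.
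\end{align*}
It converges boundedly to the function $\Delta_\infty$ given by the same formula with $\varphi_\infty$.

Fix a cut-off $\zeta$, and let $h$ and $\sigma$ be small. Apply \eqref{eq:loc} and \eqref{eq:inter} with $P=\rho_\sigma*\Phi_k(m)$, $Q=\rho_\sigma*\Psi_k(m)$, $E=\zeta P$ and $F=\zeta Q$. (The error bound in \eqref{eq:loc} holds with either sign.) Multiply by $b_k$ and sum over $k$. The terms containing $\nabla\zeta$ add up to $O(|h|)$ uniformly in $N$ and $\sigma$, because $\sum_k|b_k|k^{-2}\lesssim1$. What remains in the integrand of \eqref{eq:inter} is the difference of the values at $y=x\pm th$ of
\begin{align}\label{eq:main}
\zeta(x)\zeta(y)\int\rho_\sigma(y-y')\,\big(\rho_\sigma*\dv\Theta_{m(y')}(m)\big)(x)\,dy',
\end{align}
where, for fixed $w\in\partial\Bs$, $\Theta_w$ is the entropy
\begin{align*}
\Theta_w=\sum_kb_k\Big((h\wedge\Psi_k(w))\,\Phi_k-(h\wedge\Phi_k(w))\,\Psi_k\Big).
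\end{align*}
For $w=\gamma(\theta)$ with $0\le\theta<2\pi$ we have
\begin{align*}
\lambda_{\Theta_w}(s)=\int_0^\theta\varphi_N(t-s)\,h\wedge\gamma'(t)\,dt,\qquad\text{so}\quad|\lambda_{\Theta_w}'|\le8|h|.
\end{align*}
By (i), the modulus of \eqref{eq:main} is at most $8|h|\,\zeta(x)(\rho_\sigma*\nu)(x)$. Letting $\sigma\to0$ and then $N\to\infty$, we obtain $\int\zeta^2\Delta_\infty(m^h,m)\,dx\le C|h|$. The same bound holds for the function $\Delta=[\Phi,\Psi]$ of Lemma~\ref{l:pair}, by \eqref{eq:interbound} and \eqref{eq:loc} after mollification.

Choose $\ell\in(0,\pi/2]$ such that $\alpha(\theta+\ell)-\alpha(\theta)\le\pi/2$ for all $\theta$. At $(\gamma(a),\gamma(b))$ with $0\le b-a\le\ell$, the inequality $\sin u\ge2u/\pi$ on $[0,\pi/2]$ gives $\Pi\le\pi\Delta_\infty$. For $\ell\le b-a\le\pi$, $\Delta$ is bounded away from zero, while $\Pi$ and $\Delta_\infty$ are bounded. Hence $\Pi\le\pi\Delta_\infty+K\Delta$ on $\partial\Bs\times\partial\Bs$ for some $K>0$. This proves the bound in (ii) for small $h$. For the other $h$ it follows from the boundedness of $\Pi$.
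\end{proof}

\subsection{Regularity implies finite entropy production}

Following \cite{LLP}, we verify \eqref{eq:crit} for mollifications of $m$. The doubling property of $d\alpha$ used there is avoided by expanding around a suitable mean value.

\begin{lem}\label{l:mean}
For every probability measure $\mu$ on $\partial\Bs$ there is a point $z_0=\gamma(\theta_0)$ such that
\begin{align*}
\int|z-z_0|\,d\mu(z)\ \int\gamma'(\theta_0)\wedge(z-z_0)\,d\mu(z)\lesssim\iint\Pi\,d\mu\,d\mu.
\end{align*}
\end{lem}

\begin{proof}
Choose $c$ such that $\mu(\gamma([c-\frac\pi4,c+\frac\pi4]))\ge\frac14$. Let $X,Y$ be independent random variables with values in $[c-\pi,c+\pi)$ such that $\gamma(X)$ and $\gamma(Y)$ have law $\mu$. Set
\begin{align*}
\theta_0=\E X,\qquad f_+(\tau)=\E(X-\tau)_+,\qquad f_-(\tau)=\E(\tau-X)_+.
\end{align*}
Then $f_+(\theta_0)=f_-(\theta_0)=:d$, and the first factor is at most $\E|X-\theta_0|=2d$. The second factor is nonnegative by convexity, and equals
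\begin{align*}
\E\int_{\theta_0}^X\sin(\alpha(t)-\alpha(\theta_0))\,dt&\le\E\int_{\theta_0}^X(\alpha(t)-\alpha(\theta_0))\,dt\\
&=\int_{\theta_0}^\infty f_+\,d\alpha+\int_{-\infty}^{\theta_0}f_-\,d\alpha.
\end{align*}
Since $f_-\ge d$ on $[\theta_0,\infty)$ and $f_+\ge d$ on $(-\infty,\theta_0]$, the product is at most $2\int_\R f_+f_-\,d\alpha$.

Let $\widetilde\Pi(a,b)$ denote the integral in \eqref{eq:Pi} for arbitrary $a,b\in\R$. For $a<b$, Fubini's theorem gives $\widetilde\Pi(a,b)=2\int_a^b(\tau-a)(b-\tau)\,d\alpha(\tau)$. By independence,
\begin{align*}
4\int_\R f_+f_-\,d\alpha=\E\,\widetilde\Pi(X,Y).
\end{align*}
Now $\widetilde\Pi(X,Y)$ is bounded, and equals $\Pi(\gamma(X),\gamma(Y))$ unless $|X-c|>\frac\pi2$ or $|Y-c|>\frac\pi2$. It therefore suffices to bound the probability $p$ that $|X-c|>\frac\pi2$. The event $\{|X-c|>\frac\pi2,\ |Y-c|\le\frac\pi4\}$ has probability at least $p/4$. On it, $\gamma(X)$ and $\gamma(Y)$ are at least $\frac\pi4$ apart along $\partial\Bs$, so $\Pi(\gamma(X),\gamma(Y))\gtrsim1$. Thus $p\lesssim\iint\Pi\,d\mu\,d\mu$.
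\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
Let $m_\sigma=\rho_\sigma*m$, which is smooth and divergence-free away from $\partial\Omega$, with $\|m_\sigma\|\le1$. Given $x$ with $\dist(x,\partial\Omega)>\sigma$, let $\mu$ be the image under $m$ of the normalized Lebesgue measure on $x+B_\sigma$, and let $z_0=\gamma(\theta_0)$ be given by Lemma~\ref{l:mean}. Then
\begin{align*}
|\nabla m_\sigma(x)|\lesssim\frac1\sigma\int|z-z_0|\,d\mu(z).
\end{align*}
The linear form $l(z)=\dfrac{z\wedge\gamma'(\theta_0)}{z_0\wedge\gamma'(\theta_0)}$ satisfies $l\le\|\cdot\|$ by convexity, so
\begin{align*}
1-\|m_\sigma(x)\|\le\big(\rho_\sigma*(1-l(m))\big)(x)\lesssim\int\gamma'(\theta_0)\wedge(z-z_0)\,d\mu(z).
\end{align*}
Multiplying these bounds and using Lemma~\ref{l:mean}, we find
\begin{align*}
\big(1-\|m_\sigma(x)\|^2\big)|\nabla m_\sigma(x)|\lesssim\frac1{\sigma^5}\int_{B_\sigma}\int_{B_\sigma}\Pi\big(m(x+y),m(x+y')\big)\,dy\,dy'.
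\end{align*}
Since $|y-y'|<2\sigma$, (ii) implies that the right-hand side is bounded in $L^1_{loc}(\Omega)$ as $\sigma\to0$. This is \eqref{eq:crit}, and (i) follows.
\end{proof}

\end{document}
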